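\documentclass{article}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\shadj}{\operatorname{\bf Adj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tors}{\operatorname{Tors}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\scrc}{\mathscr{C}}
\newcommand{\scrq}{\mathscr{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
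\title{Pure loop spaces and the higher homotopy groups of shrinking adjunction spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be obtained by attaching a shrinking sequence of connected CW-complexes to a one-dimensional Peano continuum. Brazas described $\pi_n(Y)$ when these complexes are $(n-1)$-connected. We treat the groups above that degree. If the universal covers of the complexes are $(n-1)$-connected, then $\pi_m(Y)$ is detected by finite wedges of these covers for all $m\leq 2n-2$. The same holds for every $m$ under a uniform finiteness condition, which is satisfied by spheres, by two-dimensional complexes, and by copies of a fixed finite simply connected complex. Detection can fail in degree $2n-1$, and for finite $(n-1)$-connected complexes we determine exactly when. In particular, every homotopy group of the $n$-dimensional Hawaiian earring injects into its \v{C}ech homotopy group. We describe all of these groups in terms of homotopy groups of spheres and an explicit Lie ring of formal series.
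\end{abstract}

\tableofcontents

\section{Introduction}

The homotopy groups of a locally complicated space admit infinite sums, over which the classical methods give little control. The basic example is the $n$-dimensional Hawaiian earring $\bbh_n$, $n\geq 2$, the shrinking wedge of $n$-spheres studied by Barratt and Milnor \cite{BM}. Eda and Kawamura \cite{EK} proved that $\pi_n(\bbh_n)\cong\bbz^{\bbn}$. Brazas \cite{B1} extended their work to \textit{shrinking adjunction spaces} $Y=\shadj(X,x_j,A_j,a_j)$, which are formed by attaching a shrinking sequence of spaces $A_j$ to a core $X$. His main theorem embeds $\pi_n(Y)$ in $\prod_{j}\bigoplus_{\pi_1(X)}\pi_n(A_j)$ when $X$ is a one-dimensional Peano continuum and the $A_j$ are $(n-1)$-connected CW-complexes. He later obtained an analogue for shrinking wedges of complexes with $(n-1)$-connected universal covers \cite{B2}. Brazas and Kent \cite{BK} have a related detection theorem for fundamental groups of tree-graded spaces.

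These theorems stop at the first non-trivial degree. For $m>n$, the \v{C}ech groups $\check\pi_m(\bbh_n)$ were computed by Kawamura \cite{Kaw} ($m=n+1$) and Brazas \cite{B4}, and subgroups of $\pi_m(\bbh_n)$ were constructed in \cite{Kaw,B3,B4}. Those papers leave open whether $\pi_m(\bbh_n)\to\check\pi_m(\bbh_n)$ is injective. Even $\pi_3(\bbh_2)$ is the subject of a conjecture \cite[Conjecture 1.3]{B3}.

In this paper, we pass to all degrees. The argument has three ingredients.
\begin{enumerate}
\item We replace injectivity by two properties of the loop space that are suited to induction, \textit{purity} and \textit{local splitting} (Definition \ref{puredef}). They are modeled on the corresponding notions for modules, as in the Mittag-Leffler theory of Raynaud and Gruson \cite{RG}.
\item We cut a dendrite core into overlapping pieces. The loop space then factors into loop spaces of the pieces and a cross term, and the cross term is controlled by the induction hypothesis.
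\item We use the ascending chain condition in groups of homotopy classes to recover local splitting from purity, which closes the induction.
\end{enumerate}
We also rely on ideas from earlier work: infinite vertical concatenation of homotopies and the reduction to dendrite cores come from \cite{B1}, and the use of whiskers and limits of universal covers comes from \cite{B2}, building on \cite{FZ}.

Write $P_d$ for the $d$-th Postnikov section.

\begin{definition}\label{boundeddef}
A family $\{B_j\}$ of simply connected CW-complexes is \textit{bounded through degree $d$} if there is one simply connected CW-complex $B$ with finitely generated homotopy groups such that each $P_dB_j$ is a homotopy retract of $P_dR_j$, where $R_j$ is a (possibly infinite) wedge of finite powers of $B$. The condition is vacuous for $d\leq 1$.
\end{definition}

A space is \textit{$\pi_m$-shape injective} if every non-trivial element of $\pi_m$ survives under some map to a CW-complex, that is, if $\pi_m\to\check\pi_m$ is injective \cite{MS}. Our main result is the following.

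\begin{theorem}\label{mainthm}
Let $m,n\geq 2$ and $Y=\shadj(X,x_j,A_j,a_j)$, where $X$ is a one-dimensional Peano continuum or a point, and each $A_j$ is a connected CW-complex whose universal cover $\wt A_j$ is $(n-1)$-connected. If $\{\wt A_j\}$ is bounded through degree $m-n+1$, then $Y$ is $\pi_m$-shape injective and there is an injective homomorphism
\[\Phi:\pi_m(Y)\to\varprojlim_{\mcf}\pi_m\Big(\bigvee_{(j,\gamma)\in\mcf}\wt A_j\Big).\]
Here $\mcf$ ranges over finite sets of pairs $(j,\gamma)$ with $j\in\bbn$ and $\gamma\in\pi_1(Y)/\pi_1(A_j)$, and the bonding maps collapse summands.
\end{theorem}

\begin{corollary}\label{maincor}
Let $Y=\shadj(X,x_j,A_j,a_j)$ with $X$ as above and each $A_j$ a connected CW-complex.
\begin{enumerate}
\item If every $\wt A_j$ is $(n-1)$-connected, then for $2\leq m\leq 2n-2$ there is an injection
\[\Phi:\pi_m(Y)\to\prod_{j\in\bbn}\ \bigoplus_{\pi_1(Y)/\pi_1(A_j)}\pi_m(A_j).\]
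\item The conclusions of Theorem \ref{mainthm} hold for \emph{all} $m\geq 2$ if every $\wt A_j$ is homotopy equivalent to a wedge of spheres. They also hold for all $m\geq 2$ if the $\wt A_j$ have finitely many homotopy types, each with finitely generated homotopy groups.
\end{enumerate}
\end{corollary}

The case $m=n$ of (1) contains the injections of \cite[Theorem 1.1]{B1} and \cite[Theorem 1.1]{B2}. Part (2) applies to $\bbh_n$ and $\bbh_1\vee\bbh_n$, and whenever the $A_j$ are real projective spaces or arbitrary connected $2$-complexes. We describe the image of $\Phi$ in the range of (1), and in all degrees for wedges of spheres (Theorem \ref{imagethm}).

The range in (1) cannot be extended. In the next degree, our hypothesis is exactly the right one for finite complexes.

\begin{theorem}\label{sharpthm}
Let $n\geq 2$ and let $A_1,A_2,\dots$ be finite $(n-1)$-connected CW-complexes. The following are equivalent:
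\begin{enumerate}
\item one positive integer annihilates the torsion of every $\pi_n(A_j)$,
\item $\shadj(X,x_j,A_j,a_j)$ is $\pi_{2n-1}$-shape injective for every one-dimensional Peano continuum $X$ and all points $x_j\in X$,
\item the same holds for $X=[0,1]$ and all choices of $x_j\in\{0,1\}$.
\end{enumerate}
\end{theorem}

We do not claim that boundedness is necessary in higher degrees. For the earrings, we obtain an infinite form of Hilton's theorem.

\begin{theorem}\label{earringthm}
For all $m\geq n\geq 2$, the map $\pi_m(\bbh_n)\to\check\pi_m(\bbh_n)$ is injective and
\[\pi_m(\bbh_n)\cong\Lambda\oplus\bigoplus_{1\leq r\leq\frac{m-1}{n-1}}\big(\tors\pi_m(S^{r(n-1)+1})\big)^{\bbn}.\]
Here $\Lambda=0$ if $n-1$ does not divide $m-1$. If $m=r(n-1)+1$, then $\Lambda$ is the torsion-free group $\Lambda_r$ of formal series given recursively in Definition \ref{lambdadef}.
\end{theorem}

We also prove the conjecture of \cite{B3} (Corollary \ref{conjcor}) and show that $\pi_{3n-2}(\bbh_n)\to\check\pi_{3n-2}(\bbh_n)$ is not onto (Example \ref{notonto}).

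Sections \ref{secprelim} and \ref{secpure} set up the homotopy theory. Section \ref{secdendrite} contains the main induction, for dendrite cores. Theorem \ref{mainthm} is deduced in Section \ref{seccovers}, and Theorems \ref{sharpthm} and \ref{earringthm} in Section \ref{secwedges}.

\section{Shrinking adjunction spaces and finite wedges}\label{secprelim}

Spaces are Hausdorff, $I=[0,1]$, and basepoints of CW-complexes are vertices.

\subsection{Coordinates and whiskers}

\begin{definition}[\cite{B1}]
Let $x_1,x_2,\dots\in X$ and let $(A_j,a_j)$ be based spaces. Form $Y_k$ by attaching $A_1,\dots,A_k$ to $X$ via $a_j\sim x_j$. The \textit{shrinking adjunction space} $Y=\shadj(X,x_j,A_j,a_j)$ is $\varprojlim_kY_k$, where $Y_{k+1}\to Y_k$ collapses $A_{k+1}$. We write $\rho_k:Y\to Y_k$ for the projections. Finite sequences are allowed. If $X$ is a point, $Y$ is a \textit{shrinking wedge}.
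\end{definition}

The retractions onto $X$ and the $A_j$ embed $Y_k$ as a closed subspace of $X\times A_1\times\dots\times A_k$. Hence they embed $Y$ as a closed subspace of $X\times\prod_jA_j$, and a function into $Y$ is continuous exactly when these \textit{coordinates} are.

In particular, based homotopy equivalences of the $A_j$ assemble to a homotopy equivalence of shrinking adjunction spaces. So a CW-complex $A_j$ may be replaced by its \textit{whiskered} version $A_j^+=A_j\cup[0,1]$, where $1\sim a_j$ and $0$ is the new basepoint. We will use the following consequence of Brazas's splitting theorem.

\begin{theorem}[{\cite[Section 3.2]{B1}}]\label{surjthm}
If $X$ is a Peano continuum and $m\geq 2$, the retractions induce a surjection $\pi_m(Y)\to\prod_j\pi_m(A_j)$.
\end{theorem}

\subsection{Loop spaces of wedges}

All of our extension problems have finite complexes as domains, so we may invert weak equivalences. Ordinary wedges, smash products, suspensions and Postnikov sections of arbitrary spaces are understood to be formed after functorial CW-approximation. We use the following standard facts \cite{Hat,Wh}.
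\begin{itemize}
\item If $G\to G'$ is $r$-connected and $(L,K)$ is a CW-pair with $\dim L\leq r$, then a map $K\to G$ extends over $L$ whenever its composite to $G'$ does. The map $G\to P_dG$ is $(d+1)$-connected.
\item Two maps $K\to P_dG$ are homotopic if their restrictions to the $d$-skeleton are.
\item Free and based homotopy classes of maps from a connected complex to a connected loop space agree.
\item For simply connected $F,F'$, the homotopy fiber of $F\vee F'\to F\times F'$ is naturally $\Sigma(\Omega F\wedge\Omega F')$ \cite{Ganea}. Multiplying loops gives a natural weak equivalence
\begin{equation}\label{ganea}
\Omega F\times\Omega F'\times\Omega\Sigma(\Omega F\wedge\Omega F')\to\Omega(F\vee F').
\end{equation}
\end{itemize}
For connected complexes, we also use the splitting $\Sigma(H\times H')\simeq\Sigma H\vee\Sigma H'\vee\Sigma(H\wedge H')$, the James splitting $\Sigma\Omega\Sigma H\simeq\bigvee_{r\geq 1}\Sigma H^{\wedge r}$, and the Hilton--Milnor theorem. The last expresses $\Omega\Sigma(\bigvee_i H_i)$ as a weak product, indexed by basic products, of spaces $\Omega\Sigma(H_{i_1}\wedge\dots\wedge H_{i_r})$.

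\begin{lemma}[A uniform model]\label{modellemma}
Suppose $\{B_i\}$ is bounded through degree $d+1$. There is a connected loop space $M$, of CW homotopy type and with finitely generated homotopy groups, with the following property. If $B'$ is a finite wedge of members of the family, $K$ is a finite complex of dimension at most $d$, and $f:K\to P_d\Omega B'$ is a map, then for some $N$ there are maps $u:P_d\Omega B'\to M^N$ and $v:M^N\to P_d\Omega B'$ with $vuf\simeq f$.
\end{lemma}

\begin{proof}
Take $B$ from Definition \ref{boundeddef}, and put $H_1=\Omega B$ and $H_r=\Omega\Sigma(\Omega B)^{\wedge r}$ for $r\geq 2$. The space $H_r$ is $(r-1)$-connected and has finitely generated homotopy groups. Let $M=P_d(\prod_{r\leq d}H_r)$.

Let $\scrc$ be the class of spaces equivalent to weak products of the $H_r$ in which each $H_r$ occurs finitely often. If $H,H'\in\scrc$, the two suspension splittings express $\Sigma(H\wedge H')$ as a wedge of spaces $\Sigma(\Omega B)^{\wedge r}$, $r\geq2$, each occurring finitely often. By Hilton--Milnor, $\Omega\Sigma(H\wedge H')\in\scrc$. Induction using \eqref{ganea} shows that $\Omega R_0\in\scrc$ for every finite wedge $R_0$ of finite powers of $B$. Thus $P_d\Omega R_0$ is a retract of a finite power of $M$.

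The section $P_{d+1}$ of a wedge depends only on $P_{d+1}$ of the summands. Hence $P_d\Omega B'$ is a homotopy retract of $P_d\Omega R$ for some wedge $R$ of finite powers of $B$. The resulting map $K\to P_d\Omega R$ lifts to $\Omega R$. By compactness, the lift lies in $\Omega R_0$ for a finite subwedge $R_0$, which is a retract of $R$. Composing the three retractions and the three sections gives $u$ and $v$.
\end{proof}

\section{Pure and locally split loop spaces}\label{secpure}

In this section, $G$ is a connected loop space with compatible based maps $\rho_k:G\to G_k$ to a tower of connected loop spaces. We also write $\rho_k$ for the induced maps on Postnikov sections.

\begin{definition}\label{puredef}
Let $d\geq 0$. Given a finite CW-pair $(L,K)$, a map $f:K\to G$ is \textit{admissible} if every $\rho_kf$ extends over $L$.
\begin{enumerate}
\item $G$ is \textit{$d$-pure} if every admissible map extends over $L$ whenever $\dim L\leq d+1$.
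\item $G$ is \textit{(locally) $d$-split} if for every map $f:K\to P_dG$ from a finite connected complex, there are $k$ and $s:P_dG_k\to P_dG$ with $s\rho_kf\simeq f$.
\end{enumerate}
\end{definition}

The pair $(D^{i+1},S^i)$ shows that $\pi_i(G)\to\varprojlim_k\pi_i(G_k)$ is injective for $i\leq d$ if $G$ is $d$-pure. A $d$-connected $G$ is trivially $d$-split. The next two lemmas pass between the two properties, and the first one gains in degree.

\begin{lemma}[Cross terms]\label{crosslemma}
Let $q\geq1$. If $G$ and $G'$ are $(q-1)$-connected and $d$-split, then $\Omega\Sigma(G\wedge G')$ is $(d+q)$-pure with respect to the tower $\Omega\Sigma(G_k\wedge G'_k)$.
\end{lemma}

\begin{proof}
Let $f:K\to\Omega\Sigma(G\wedge G')$ be admissible, with $\dim L\leq d+q+1$. Up to homotopy, $P_dG$ and $P_dG'$ are obtained from $G$ and $G'$ by attaching cells of dimension at least $d+2$, and all four spaces are $(q-1)$-connected. Therefore
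\[\Omega\Sigma(G\wedge G')\to\Omega\Sigma(P_dG\wedge P_dG')\]
is $(d+q+1)$-connected. It suffices to extend the composite $\bar f$ of $f$ with this map.

By compactness, $\bar f$ takes values in $\Omega\Sigma(K_1\wedge K_2)$ for finite connected subcomplexes $K_1\subseteq P_dG$ and $K_2\subseteq P_dG'$. Choose $s,s'$ for these two inclusions as in Definition \ref{puredef}(2), with the same $k$ and with all maps and homotopies based. Then
\[\bar f\simeq\Omega\Sigma(s\wedge s')\circ\Omega\Sigma(\rho_k\wedge\rho_k)\circ\bar f.\]
The right side extends over $L$ because $f$ is admissible. Hence so does $\bar f$.
\end{proof}

\begin{lemma}[Ascending chains]\label{chainlemma}
Suppose $G$ is $d$-pure and each $G_k$ is equivalent to the loop space of a finite wedge of members of one family that is bounded through degree $d+1$. Then $G$ is $d$-split.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. Let $f:K\to P_dG$ be given. Passing to the $d$-skeleton, we may assume that $\dim K\leq d$ and lift $f$ to $G$. Take $M$ from Lemma \ref{modellemma}. The skeleta of $K$ give the group $[K,M]$ a finite normal series with finitely generated abelian factors. So every subgroup of $[K,M]$ is finitely generated.

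Apply this to the subgroup generated by all classes $[u\rho_lf]$, where $l\in\bbn$ and $u:P_dG_l\to M$. Finitely many of these classes generate it, and we may write them with a common index $l=k$. They are the components of a map
\[w=u_0\rho_kf:K\to M^N,\qquad\text{where } u_0:P_dG_k\to M^N.\]
Every other $u\rho_lf$ is a word in these components, so it factors through $w$ up to homotopy. By Lemma \ref{modellemma}, each $\rho_lf:K\to P_dG_l$ therefore factors through $w$ up to homotopy.

A connected loop space with finitely generated homotopy groups has a CW model with finite skeleta \cite[Theorem 4.5.2]{MP}. Use such a model for $M^N$, make $w$ cellular, and let $L$ be the mapping cylinder of $w:K\to(M^N)^{(d+1)}$. Then $L$ is finite and $\dim L\leq d+1$. Each $\rho_lf$ extends over $L$ as a map to $P_dG_l$, and hence as a map to $G_l$. By purity, $f$ extends over $L$. This gives $v:(M^N)^{(d+1)}\to G$ with $vw\simeq f$. The composite of $v$ to $P_dG$ extends over $M^N$, and we take $s$ to be this extension composed with $u_0$.
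\end{proof}

\section{Shrinking adjunction spaces with dendrite core}\label{secdendrite}

A \textit{dendrite} is a Peano continuum without simple closed curves. Dendrites are contractible. Every subcontinuum of a dendrite is a dendrite and a retract, and the intersection of two subcontinua is connected or empty \cite[Chapter 10]{Nadler}.

\begin{definition}
A space $Z=\shadj(D,y_i,B_i,b_i)$ is \textit{dendritic} if $D$ is a dendrite, each $B_i$ is a simply connected CW-complex, and each $y_i$ has a neighborhood containing no $y_{i'}$ with $i'\neq i$.
\end{definition}

The last condition can always be arranged by adding whiskers and counting them as part of the core. Fix a dendritic space $Z$ and a metric on $D$. For a subcontinuum $E\subseteq D$, put
\[Z_E=E\cup\bigcup_{y_i\in E}B_i,\qquad Z_{E,k}=E\cup\bigcup_{y_i\in E,\ i\leq k}B_i.\]
Collapsing $E$ is a homotopy equivalence from $Z_{E,k}$ to a finite wedge of the $B_i$. Purity and splitting of $\Omega Z_E$ will always refer to the tower $\Omega Z_{E,k}$. Conjugation by paths in $E$ shows that these properties do not depend on the basepoint in $E$.

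\begin{lemma}\label{sclemma}
Each $Z_E$ is simply connected.
\end{lemma}

\begin{proof}
Add whiskers and consider a loop based in $E$. For each $i$, compactness shows that only finitely many of its excursions into $B_i^+\setminus\{0\}$ reach $B_i$. Contract each such excursion in the simply connected space $B_i^+$. These contractions may be performed simultaneously, since each coordinate involves only finitely many of them. The resulting loop lies in the union of $E$ and the whiskers, which is a dendrite.
\end{proof}

\subsection{Subdividing the core}

Call a subcontinuum \textit{simple} if it contains at most one $y_i$. For $p\in\bbn$, call it \textit{$p$-small} if it has diameter less than $1/p$ and misses $y_1,\dots,y_p$. A \textit{triad} $(E;E',E'')$ consists of subcontinua $E=E'\cup E''$ such that the interiors of $E'$ and $E''$ relative to $E$ cover $E$.

\begin{lemma}[Subdivision]\label{subdivlemma}
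Fix $p$. Let $\scrq$ be a collection of subcontinua of $D$ containing the simple and the $p$-small ones. Suppose that $E\in\scrq$ whenever $(E;E',E'')$ is a triad with $E',E''\in\scrq$. Then $\scrq$ contains every subcontinuum.
\end{lemma}

\begin{proof}
Cover $D$ by finitely many connected open sets, each of which either contains at most one $y_i$, or has diameter less than $1/p$ and misses $y_1,\dots,y_p$. We show by induction on $r$ that $E\in\scrq$ if $E$ lies in a connected union $O_1\cup\dots\cup O_r$ of these sets. The case $r=1$ is given.

For $r>1$, number the sets so that $O'=O_1\cup\dots\cup O_{r-1}$ is connected. By compactness and local path connectivity, there are continua $C'\subseteq O'$ and $C''\subseteq O_r$ whose interiors cover $E$. If $E$ misses one of them, the induction hypothesis applies directly. Otherwise, $(E;E\cap C',E\cap C'')$ is a triad whose two pieces lie in $\scrq$ by induction.
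\end{proof}

Given a triad, choose a basepoint in $E'\cap E''$ and put $U=Z_{E'}$, $V=Z_{E''}$, and $W=Z_{E'\cap E''}$. A retraction $E\to E'\cap E''$ extends to a retraction $r:Z_E\to W$ that collapses the $B_i$ not contained in $W$. Let $F_U$ and $F_V$ be the homotopy fibers of $r|_U$ and $r|_V$.

\begin{lemma}\label{triadlemma}
Up to weak equivalence, $\Omega F_U$ and $\Omega F_V$ are retracts of $\Omega U$ and $\Omega V$. Multiplication of loops gives a weak equivalence
\[\Omega W\times\Omega F_U\times\Omega F_V\times\Omega\Sigma(\Omega F_U\wedge\Omega F_V)\to\Omega Z_E,\]
in which the first three factors map through $\Omega W$, $\Omega U$ and $\Omega V$. The same holds for each $Z_{E,k}$, compatibly with $\rho_k$.
\end{lemma}

\begin{proof}
Since $r|_U$ has a section, $\Omega U\simeq\Omega W\times\Omega F_U$, and $F_U$ is simply connected by Lemma \ref{sclemma}. The same applies to $V$ and to the homotopy fiber $F$ of $r$.

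In the path-space model, $F$ is covered by the interiors of $F_U$ and $F_V$, and $F_U\cap F_V$ is the contractible based path space of $W$. An excisive union is weakly equivalent to the corresponding double mapping cylinder \cite[Section 4.K]{Hat}. So $F_U\vee F_V\to F$ is a weak equivalence. Now apply \eqref{ganea}. All of these constructions are natural, and $r$ commutes with $\rho_k$.
\end{proof}

The overlap is what makes this lemma work. If the core were cut at a point where the $B_i$ accumulate, the resulting cover would not be excisive.

\subsection{An infinite deformation of admissible maps}

\begin{proposition}\label{stepprop}
Let $q\geq1$. If $\Omega Z_E$ is $(q-1)$-connected and $d$-split for every $E$, then $\Omega Z_E$ is $(d+q)$-pure for every $E$.
\end{proposition}

\begin{proof}
Fix a finite pair $(L,K)$ with $\dim L\leq d+q+1$. We regard maps $K\to\Omega Z_E$ also as maps $K\times I\to Z_E$.

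\textit{Step 1: one triad.} Let $(E;E',E'')$ be a triad and let $f:K\to\Omega Z_E$ be admissible. By Lemma \ref{triadlemma}, $f$ is homotopic to the product of four components $w,u,v,c$. Each $\rho_kf$ extends over $L$, and the product decomposition holds at stage $k$. Hence all four components are admissible in their respective factors.

The space $\Omega F_U$ is $(q-1)$-connected. It is also $d$-split: a map $s$ for $\Omega U$ gives one for $\Omega F_U$ after we precompose with the inclusion at stage $k$ and postcompose with the retraction $\Omega U\to\Omega F_U$. The same holds for $\Omega F_V$. By Lemma \ref{crosslemma}, $c$ extends over $L$. Combining $w$ and $u$, we find that $f$ is homotopic to the product of an admissible map to $\Omega Z_{E'}$, an admissible map to $\Omega Z_{E''}$, and a map that extends over $L$.

\textit{Step 2: finitely many triads.} Call $f:K\to\Omega Z_E$ \textit{$p$-reduced} if there are a map $g:L\to\Omega Z_E$, finitely many non-overlapping closed intervals $J\subseteq I$, and $p$-small continua $E_J\subseteq E$ with points $e_J\in E_J$, such that
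\begin{itemize}
\item $f=g$ on $K\times(I\setminus\bigcup J)$,
\item $g(L\times J)=\{e_J\}$ for each $J$,
\item $f|_{K\times J}$ is an admissible map $K\to\Omega(Z_{E_J},e_J)$ for each $J$.
\end{itemize}
Products of $p$-reduced maps are $p$-reduced, as are their conjugates by paths in $E$.

Let $\scrq$ consist of those $E$ for which every admissible map to $\Omega Z_E$, at any basepoint in $E$, is homotopic to a $p$-reduced map. If $E$ is $p$-small, take $J=I$ and $g$ constant. If $E$ is simple, then $Z_E=Z_{E,k}$ for large $k$, so admissible maps extend and no intervals are needed. Step 1, together with a change of basepoint, verifies the condition on triads. By Lemma \ref{subdivlemma}, every $E$ belongs to $\scrq$.

\textit{Step 3: the limit.} Given an admissible $f$, homotope it to a $1$-reduced map $f_1$, with associated map $g_1$. Given $f_p$ and $g_p$, apply Step 2 to $f_p|_{K\times J}$ inside $Z_{E_J}$, for each interval $J$ of stage $p$, to make it $(p+1)$-reduced. Insert the associated extension in place of the constant map $g_p|_{L\times J}$. This yields $f_{p+1}$, $g_{p+1}$, and a homotopy $H_p$ from $f_p$ to $f_{p+1}$.

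After stage $p$, nothing changes outside the intervals $J$ of that stage. On such an interval, all of $f_l$, $g_l$, $H_l$ with $l\geq p$ take values in $Z_{E_J}$. On $Z_{E_J}$, the $D$-coordinate varies by less than $1/p$, and the $B_i$-coordinate is constant for $i\leq p$. Thus the $D$-coordinates converge uniformly and each $B_i$-coordinate is eventually stationary.

Since $Z_E$ is closed in $D\times\prod_iB_i$, we obtain continuous limits $f_\infty$ and $g_\infty$ with values in $Z_E$. The same estimates show that $f_\infty=g_\infty|_K$, and that the concatenation of the $H_p$ over $[0,1)$ extends continuously by $f_\infty$ at time $1$. Therefore $f\simeq g_\infty|_K$, and $f$ extends over $L$.
\end{proof}

\begin{theorem}\label{dendritethm}
Let $Z$ be dendritic, with every $B_i$ $(n-1)$-connected, $n\geq2$.
\begin{enumerate}
\item Every $Z_E$ is $(n-1)$-connected.
\item If $d\geq0$ and $\{B_i\}$ is bounded through degree $d+1$, then every $\Omega Z_E$ is $d$-split and $(d+n-1)$-pure.
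\item If $\{B_i\}$ is bounded through degree $m-n+1$, then $\pi_m(Z)\to\varprojlim_k\pi_m(Z_k)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Starting from Lemma \ref{sclemma}, suppose all $Z_E$ are $c$-connected with $1\leq c<n-1$. Then all $\Omega Z_E$ are $(c-1)$-connected, hence $(c-1)$-split. By Proposition \ref{stepprop}, they are $(2c-1)$-pure. Since $c\leq 2c-1$, the group $\pi_{c+1}(Z_E)$ injects into $\varprojlim_k\pi_{c+1}(Z_{E,k})=0$.

(2) We use induction on $d$. If $d<n-1$, all $\Omega Z_E$ are $d$-split by (1). If $d\geq n-1$, the statement for $d-n+1$ says that they are $d$-pure, so they are $d$-split by Lemma \ref{chainlemma}. In either case, Proposition \ref{stepprop} with $q=n-1$ gives $(d+n-1)$-purity.

(3) Take $d=\max(m-n,0)$ in (2). Then $\Omega Z$ is $(m-1)$-pure.
\end{proof}

\subsection{Attachment spaces that are wedges of spheres}

In this subsection, every $B_i$ is homotopy equivalent to a wedge of spheres. Taking $B=\bigvee_{r\geq2}S^r$ shows that $\{B_i\}$ is bounded through every degree.

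\begin{lemma}\label{spherelemma}
Suppose each of $\Omega F$ and $\Omega F'$ is, up to weak equivalence, a retract of some $\Omega Z_E$. Every class in $\pi_m(F\vee F')$ coming from $\Sigma(\Omega F\wedge\Omega F')$ factors through a wedge of maps $S\to F$ and $S'\to F'$, where $S,S'$ are finite wedges of spheres of dimensions between $2$ and $m-1$. If all $B_i=S^n$, these dimensions may be taken congruent to $1$ modulo $n-1$.
\end{lemma}

\begin{proof}
By cellular approximation and compactness, the class comes from $\Sigma(K\wedge K')$, where $K\to\Omega F$ and $K'\to\Omega F'$ are maps from finite connected complexes of dimension at most $d=m-2$. Since $\Omega Z_E$ is $d$-split, $K\to\Omega F\to\Omega Z_E$ factors up to homotopy through the $d$-skeleton of a CW model of some $\Omega Z_{E,k}$. Use the James construction as this model. The map then factors through the subcomplex $N$ of words of dimension at most $d$ in finitely many of the spheres.

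By the James splitting, $S=\Sigma N$ is a finite wedge of spheres of the stated dimensions. After applying the retraction, $K\to\Omega F$ factors through a map $N\to\Omega F$, and hence through the loop of its adjoint $S\to F$. Do the same for $K'$ and use the naturality of \eqref{ganea}.
\end{proof}

Call an element of $\pi_m(Z)$ \textit{elementary over $E$} if it comes from some $\pi_m(B_i)$ with $y_i\in E$, or if it factors through a map to $Z_E$ from a finite wedge of spheres of dimensions between $2$ and $m-1$. By Hilton's theorem \cite{Hilton}, classes of the second kind are built from lower homotopy groups of $Z_E$ by Whitehead products, compositions and finite sums. A \textit{null sum} is a finite or infinite series $\sum_t\beta_t$ with $\beta_t$ elementary over $E_t$, such that for each $p$ all but finitely many $E_t$ are $p$-small. It has only finitely many non-zero terms in each $\pi_m(Z_k)$.

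\begin{proposition}\label{nullsumprop}
For $m\geq2$, the image of $\pi_m(Z)$ in $\varprojlim_k\pi_m(Z_k)$ is the set of null sums.
\end{proposition}

\begin{proof}
By Lemmas \ref{subdivlemma}, \ref{triadlemma} and \ref{spherelemma}, every class coming from $Z_E$ is a finite sum of elementary classes over subcontinua of $E$ and of remainders coming from spaces $Z_{E_0}$, with $E_0\subseteq E$ $p$-small. Apply this with $p=1$, then to each remainder with $p=2$, and so on. The remainders at stage $p$ vanish in $\pi_m(Z_p)$, and all later terms lie over $p$-small continua. This gives the required null sum.

Conversely, represent each $\beta_t$ by a map $S^m\to Z_{E_t}$ based at some $e_t\in E_t$. With the identity of $D$, these define a function $Z'=\shadj(D,e_t,S^m,\ast)\to Z$. It is continuous, because $\diam E_t\to0$ and each $B_i$-coordinate involves only finitely many spheres. By Theorem \ref{surjthm}, some class in $\pi_m(Z')$ has degree one on every sphere. The composite $Z'\to Z_k\to Z_k/D$ factors through a finite wedge of the $m$-spheres, so this class maps to $\sum_t\beta_t$.
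\end{proof}

\section{Covering spaces and higher homotopy groups}\label{seccovers}

Let $Y=\shadj(X,x_j,A_j,a_j)$, where $X$ is a one-dimensional Peano continuum or a point and the $A_j$ are connected CW-complexes. Choose a basepoint in $X$, and replace each attachment space by $A_j^+$.

\subsection{A limit of trees of spaces}

By Freudenthal's theorem \cite{Fr}, $X=\varprojlim_kX_k$ for finite connected graphs $X_k$. Form a CW-complex $Y_{(k)}$ by attaching $A_1^+,\dots,A_k^+$ to $X_k$ at the images of $x_1,\dots,x_k$. Then $Y=\varprojlim_kY_{(k)}$. The based bonding maps lift to the universal covers $\wt Y_{(k)}$, and we put $\wh Y=\varprojlim_k\wt Y_{(k)}$. Lifting spheres and homotopies at every stage gives $\pi_m(\wh Y)\cong\pi_m(Y)$ for $m\geq2$.

For $j\leq k$, the space $A_j^+$ is a retract of $Y_{(k)}$. So its preimage in $\wt Y_{(k)}$ is a disjoint union of copies of its universal cover $\wh A_j$. This cover is the mapping cylinder of $\Gamma_j\to\wt A_j$, where $\Gamma_j$ is the fiber over $a_j$. Fix an identification of each copy in $\wt Y_{(j)}$ with $\wh A_j$ as a covering space, and pull these identifications back to all $k\geq j$. The bonding map $\wt Y_{(k+1)}\to\wt Y_{(k)}$ is then the identity from a copy to a copy for $j\leq k$. It collapses each copy of $\wh A_{k+1}$ to a point.

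Let $A_j^\natural$ be the mapping cylinder of a constant map $\Gamma_j\to\wt A_j$. It consists of a \textit{star} (the cone on $\Gamma_j$) with $\wt A_j$ attached at the cone point, which we call its \textit{center}. Since $\Gamma_j\to\wt A_j$ is null-homotopic, $\wh A_j$ and $A_j^\natural$ are homotopy equivalent relative to their free ends $\Gamma_j$. Fix such an equivalence, together with its inverse and homotopies, for each $j$.

Replace every copy of $\wh A_j$ in $\wt Y_{(k)}$ by $A_j^\natural$, and call the result $Q_k$. The equivalences and homotopies commute with the bonding maps. Hence $\wh Y$ is based homotopy equivalent to $Q=\varprojlim_kQ_k$.

Let $T_k\subseteq Q_k$ be the union of the stars and the preimage of $X_k$. Collapsing the copies of the $\wt A_j$ retracts the simply connected space $Q_k$ onto this graph, so $T_k$ is a tree. In the limit we obtain a retraction $Q\to T=\varprojlim_kT_k$. A \textit{center of type $j$} is a point $v\in T$ whose coordinate $v_j$, and hence every $v_k$ with $k\geq j$, is the center of a star of $A_j^\natural$. The fiber of $Q\to T$ over such a point is a copy $B_v$ of $\wt A_j$. All other fibers are points.

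For a finite set $\mcf$ of centers, let $c_\mcf:Q\to\bigvee_{v\in\mcf}B_v$ be the function collapsing everything outside these $B_v$. For large $k$, there is also a continuous map $c_{\mcf,k}:Q_k\to\bigvee_{v\in\mcf}B_v$ collapsing everything except the copies attached at the $v_k$.

\begin{lemma}\label{factorlemma}
Let $g=(g_k):C\to Q$ be a map from a Peano continuum, and let $D$ be its image in $T$.
\begin{enumerate}
\item $D$ is a dendrite containing finitely many centers of each type.
\item For every finite set $\mcf$ of centers, $c_\mcf g=c_{\mcf,k}g_k$ for all large $k$.
\item The shrinking adjunction space $Z(D)$, formed by attaching $B_v$ at each center $v\in D$, is dendritic. The map $g$ factors through continuous maps $C\to Z(D)\to Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $D$ is a Peano continuum. Each of its subcontinua is the inverse limit of its projections, which are finite trees or points, and so has trivial first \v{C}ech cohomology. Thus $D$ contains no simple closed curve.

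Let $O_j\subseteq T$ be the open set of points whose $j$-th coordinate lies in an open star of type $j$, that is, a star without its free ends. A connected subset of $O_j$ projects into a single open star of $T_k$ for every $k\geq j$. It therefore contains at most one center. The components of $O_j\cap D$ are open in $D$ and cover the compact set of centers of type $j$ in $D$. So this set is finite, and each center has a neighborhood in $D$ containing no other center.

(2) Consider the finite set consisting of $\mcf$ and all centers in $D$ whose type occurs in $\mcf$. Take $k$ at least as large as these types, and so large that these centers have distinct $k$-th coordinates. For $v\in\mcf$, the point $g_k(x)$ then lies in the copy attached at $v_k$ exactly when $g(x)\in B_v$.

(3) The space $Z(D)$ is dendritic by the proof of (1). The coordinates of $C\to Z(D)$ are continuous by (2). The composite $Z(D)\to Q\to Q_k$ factors through the finite adjunction space containing only the $B_v$ of type at most $k$, and is therefore continuous.
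\end{proof}

\begin{lemma}\label{cosetlemma}
The centers of type $j$ in the path component of the basepoint of $T$ are in bijection with $\pi_1(Y)/\pi_1(A_j)$.
\end{lemma}

\begin{proof}
A loop in $Y$ that is trivial in every $Y_{(k)}$ lifts to a loop in $\wh Y\simeq Q$. It is then trivial by Lemmas \ref{factorlemma} and \ref{sclemma}. Thus $\pi_1(Y)$ injects into $\varprojlim_k\pi_1(Y_{(k)})$.

The centers in question correspond to the coherent sequences of copies of $\wh A_j$ reached by lifts of paths from the basepoint to $a_j$. Two paths $\alpha,\alpha'$ reach the same sequence exactly when $[\alpha^-\cdot\alpha']$ maps into $\pi_1(A_j)\leq\pi_1(Y_{(k)},a_j)$ for every $k\geq j$. In that case, this class and its retraction to $A_j$ agree at every stage, so they are equal. Hence the condition says that $[\alpha^-\cdot\alpha']\in\pi_1(A_j)$. Choosing one path to $a_j$ gives the bijection.
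\end{proof}

\subsection{The main result: injectivity of $\Phi$}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Identify $\pi_m(Y)$ with $\pi_m(Q)$, and the pairs $(j,\gamma)$ with centers by Lemma \ref{cosetlemma}. Define $\Phi([g])=([c_\mcf g])_\mcf$. Lemma \ref{factorlemma}(2), applied to spheres and to homotopies, shows that $\Phi$ is a well-defined homomorphism.

Suppose $\Phi([g])=0$, and factor $g$ through $Z=Z(D)$. The finite stages $Z_k$ are homotopy equivalent to wedges $\bigvee_{v\in\mcf}B_v$, so $g$ is null-homotopic in each of them. The family $\{B_v\}$ is $(n-1)$-connected and bounded through degree $m-n+1$. By Theorem \ref{dendritethm}(3), $g$ is null-homotopic in $Z$, and hence in $Q$. Thus $\Phi$ is injective.

If a class of $\pi_m(Y)$ vanishes in every CW-complex $Y_{(k)}$, then every $g_k$ is null-homotopic. Lemma \ref{factorlemma}(2) gives $\Phi([g])=0$, so the class is trivial.
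\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
If $m\leq2n-2$, then $m-n+1\leq n-1$, and boundedness holds with $B$ a point. In this range, $\pi_m$ of a finite wedge of the $\wt A_j$ is the direct sum of the groups $\pi_m(\wt A_j)=\pi_m(A_j)$. Lemma \ref{factorlemma}(1) gives finite support for each $j$. This proves (1). For (2), take $n=2$, and let $B$ be $\bigvee_{r\geq2}S^r$ or the product of the finitely many homotopy types.
\end{proof}

\subsection{The image of $\Phi$}

Each dendrite $D\subseteq T$ through the basepoint gives a map $Z(D)\to Q$. We regard $\varprojlim_k\pi_m(Z(D)_k)$ as a subgroup of the target of $\Phi$ by inclusion of wedges.

\begin{theorem}\label{imagethm}
Let $D$ range over the dendrites in $T$ through the basepoint.
\begin{enumerate}
\item In Corollary \ref{maincor}(1), the image of $\Phi$ consists of the families whose support lies in some $D$.
\item If every $\wt A_j$ is homotopy equivalent to a wedge of spheres, then for every $m\geq2$ the image of $\Phi$ consists of the null sums in the spaces $Z(D)$.
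\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{factorlemma}, $\pi_m(Q)$ is the union of the images of the groups $\pi_m(Z(D))$. Apply Theorem \ref{surjthm} for (1) and Proposition \ref{nullsumprop} for (2).
\end{proof}

\begin{example}
For all $m,n\geq2$, Theorem \ref{mainthm} and Hilton's theorem give an embedding
\[\pi_m(\bbh_1\vee\bbh_n)\to\prod_w\pi_m(S^{|w|(n-1)+1}).\]
Here $w$ ranges over the basic products in the alphabet $\bbn\times\pi_1(\bbh_1)$, and $|w|$ is the weight. The case $m=n$ is the motivating example of \cite{B1}.
\end{example}

\section{Shrinking wedges and examples}\label{secwedges}

\subsection{A product formula}

Let $Y$ be the shrinking wedge of CW-complexes $A_j$. Write $Y_{\geq j}$ for the shrinking wedge of $A_j,A_{j+1},\dots$, and $r_j:Y\to Y_{\geq j}$ for the retraction. For $m\geq2$, regard $\pi_m(Y_{\geq j})$ as a subgroup of $\pi_m(Y)$, and put
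\[\mck_j=\ker\big(\pi_m(Y_{\geq j})\to\pi_m(Y_{\geq j+1})\big).\]

\begin{proposition}\label{productprop}
The homomorphism $\pi_m(Y)\to\prod_j\mck_j$ sending $\alpha$ to the sequence $\alpha_j=r_{j\#}\alpha-r_{j+1\#}\alpha$ is an isomorphism. Its inverse is infinite concatenation.
\end{proposition}

\begin{proof}
If $\alpha=[f]$ and all $\alpha_j=0$, then $r_jf\simeq r_{j+1}f$ within $Y_{\geq j}$ for every $j$. These homotopies shrink to the basepoint, so their infinite vertical concatenation is a null-homotopy of $f$.

Given $[f_j]\in\mck_j$ with $f_j$ in $Y_{\geq j}$, let $g_j$ be the infinite concatenation of $f_j,f_{j+1},\dots$. Since $r_jf_i$ is null-homotopic for $i<j$, we have $[r_jg_1]=[g_j]$. The $j$-th component of $[g_1]$ is therefore $[g_j]-[g_{j+1}]=[f_j]$.
\end{proof}

Since $A_j$ is well-pointed, \eqref{ganea} applies to $Y_{\geq j}=A_j\vee Y_{\geq j+1}$. If all $A_j$ are $(n-1)$-connected, so are the $Y_{\geq j}$, and taking $m=n$ recovers the formula $\pi_n(Y)\cong\prod_j\pi_n(A_j)$ of \cite{EK}. For $(n-1)$-connected $F$ and $F'$, we have the classical formula
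\begin{equation}\label{quadratic}
\pi_{2n-1}(F\vee F')\cong\pi_{2n-1}(F)\oplus\pi_{2n-1}(F')\oplus\big(\pi_n(F)\otimes\pi_n(F')\big),
\end{equation}
where the last summand is embedded by the Whitehead product. Combining it with Proposition \ref{productprop} gives the following.

\begin{corollary}\label{conjcor}
If $n\geq2$ and $Y$ is a shrinking wedge of $(n-1)$-connected CW-complexes, then
\[\pi_{2n-1}(Y)\cong\prod_j\pi_{2n-1}(A_j)\oplus\prod_j\Big(\pi_n(A_j)\otimes\prod_{i>j}\pi_n(A_i)\Big).\]
The second summand consists of infinite sums of Whitehead products and is the kernel of $\pi_{2n-1}(Y)\to\pi_{2n-1}(\prod_jA_j)$.
\end{corollary}

For finite complexes, Brazas \cite{B3} constructed the second summand and conjectured that it is the whole kernel.

\subsection{Failure of shape injectivity}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
Suppose $N$ annihilates all the torsion. Then $P_nA_j=K(\pi_n(A_j),n)$ is a retract of a finite power of $K(\bbz\oplus\bigoplus_{e\mid N}\bbz/e,n)$. So (1) implies (2) by Theorem \ref{mainthm}. Clearly (2) implies (3).

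If (1) fails, choose $j_1<j_2<\cdots$ and torsion elements $c_t\in\pi_n(A_{j_t})$ whose orders tend to infinity. Attach $A_{j_t}$ at $1$ for even $t$, and attach all other complexes at $0$. The resulting space $Y$ consists of two shrinking wedges $F,F'$ joined by an arc, so \eqref{quadratic} computes $\pi_{2n-1}(Y)$. Let $u\in\pi_n(F)$ have coordinates $c_t$ for odd $t$, and let $v\in\pi_n(F')$ have coordinates $c_t$ for even $t$, all other coordinates being zero. Both have infinite order.

The profinite integers $\wh\bbz$ act on these torsion coordinates. The infinite procyclic group $\wh\bbz u$ is uncountable and has countable torsion. Hence there is $\xi\in\wh\bbz$ such that $u$ and $\xi u$ are linearly independent in $\pi_n(F)\otimes\bbq$. It follows that $\xi u\otimes v-u\otimes\xi v\neq0$, and so
\[[\xi u,v]-[u,\xi v]\neq0\quad\text{in }\pi_{2n-1}(Y).\]
In each $Y_k$, the element $\xi$ acts on the images of $u$ and $v$ as one and the same integer, so this class vanishes there. As $Y$ is the inverse limit of the finite complexes $Y_k$, we have $\check\pi_{2n-1}(Y)=\varprojlim_k\pi_{2n-1}(Y_k)$ \cite{MS}. Thus (3) fails.
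\end{proof}

\begin{example}
Shape injectivity can also fail for shrinking wedges of finite complexes. Let $Y'$ be the shrinking wedge of the Moore spaces $M(\bbz/p_j,n)$ for distinct primes $p_j$, and let $Y=S^n\vee Y'$. Let $\iota$ be the class of $S^n$, and let $u,v\in\pi_n(Y')$ be the sums of the odd- and even-indexed generators. The class $[[\iota,u],v]\in\pi_{3n-2}(Y)$ vanishes in every $Y_k$, where $u$ and $v$ have coprime orders.

On the other hand, $u$ and $v$ are rationally independent. Mapping to $K(\pi_n(Y'),n)$ shows that their Pontryagin product $uv$ is non-zero in $H_*(\Omega Y';\bbq)$. The algebra $H_*(\Omega Y;\bbq)$ is the coproduct of $\bbq\langle\iota\rangle$ and $H_*(\Omega Y';\bbq)$. In it, the Hurewicz image of $[[\iota,u],v]$ has the non-zero component $\pm\iota\cdot uv$.
\end{example}

\subsection{The $n$-dimensional Hawaiian earring}

Now let $Y=\bbh_n$, and let $\iota_j$ be the class of the $j$-th sphere. Hilton's theorem gives
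\begin{equation}\label{cech}
\check\pi_m(Y)=\varprojlim_k\pi_m(Y_k)\cong\prod_w\pi_m(S^{|w|(n-1)+1}),
\end{equation}
where $w$ ranges over the basic products in $\iota_1,\iota_2,\dots$ \cite{B4}. Only weights $|w|\leq\frac{m-1}{n-1}$ contribute, so the torsion subgroup has bounded exponent.

The group $\varprojlim_kH_{r(n-1)}(\Omega Y_k)$ consists of all formal integer series of words of length $r$ in non-commuting variables $t_1,t_2,\dots$ of degree $n-1$. The Hurewicz maps define a homomorphism $h$ from $\check\pi_{r(n-1)+1}(Y)$ to this group. Its kernel is the torsion subgroup \cite[Appendix]{MM}, and it takes Whitehead products to graded commutators, up to sign \cite{Wh}. Let $\wh\Lambda_r$ be its image, which is determined by the finite wedges. For a series $y$, let $y_{(j)}$ be the sum of the terms whose least index is $j$.

\begin{definition}\label{lambdadef}
Define $\Lambda_r\subseteq\wh\Lambda_r$ by recursion on $r$. A series $y\in\wh\Lambda_r$ belongs to $\Lambda_r$ if, for every $j$, some non-zero multiple of $y_{(j)}$ is a \emph{finite} integer combination of iterated commutators whose entries are $t_j$ (at least once) and elements of the $\Lambda_s$, $s<r$, involving only variables $t_i$ with $i>j$. We count $t_j$ itself as such a commutator.
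\end{definition}

\begin{proof}[Proof of Theorem \ref{earringthm}]
With whiskers added, $Y$ is dendritic. By Theorem \ref{dendritethm}, we may regard $\pi_m(Y)$ as a subgroup of $\check\pi_m(Y)$. Moreover, $\Omega Y$ is $(m-1)$-split, which gives:
\begin{itemize}
\item[$(\ast)$] for each $\beta\in\pi_m(Y)$ there are $k$ and a homomorphism $\sigma:\pi_m(Y_k)\to\pi_m(Y)$ with $\sigma\rho_{k\#}\beta=\beta$.
\end{itemize}
In particular, $\pi_m(Y)$ is a pure subgroup of $\check\pi_m(Y)$.

\textit{The torsion subgroup.} Let $\Theta$ and $\check\Theta$ be the torsion subgroups of $\pi_m(Y)$ and $\check\pi_m(Y)$. By \eqref{cech}, $\check\Theta$ is isomorphic to the direct sum over $r$ in the statement. A bounded pure subgroup is a direct summand \cite{Fuchs}, so $\Theta$ is a summand of both $\pi_m(Y)$ and $\check\Theta$.

Conversely, choose infinitely many basic products $w$ of each contributing weight, with pairwise distinct least indices $j(w)$. Composition with $w$ maps $\pi_m(S^{|w|(n-1)+1})$ into $\mck_{j(w)}$. By Proposition \ref{productprop}, these maps assemble to a homomorphism $\check\Theta\cong\prod_{w\text{ chosen}}\tors\pi_m(S^{|w|(n-1)+1})\to\Theta$. The chosen coordinates in \eqref{cech} give it a left inverse.

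Thus each of $\Theta,\check\Theta$ is isomorphic to a summand of the other. Bounded groups are direct sums of cyclic groups of prime power order, with uniquely determined multiplicities \cite{Fuchs}. Hence $\Theta\cong\check\Theta$.

\textit{The torsion-free quotient.} If $n-1$ does not divide $m-1$, every factor in \eqref{cech} is finite by Serre's theorem, and we are done. Otherwise $m=r(n-1)+1$, and it remains to prove that $h(\pi_m(Y))=\Lambda_r$. We use induction on $r$. Note that $h(\alpha)_{(j)}=h(\alpha_j)$ in the notation of Proposition \ref{productprop}.

By \eqref{ganea} and Lemma \ref{spherelemma}, $\alpha_j$ comes from the kernel of $\pi_m(S^n\vee S')\to\pi_m(S')$. Here $S^n$ is the $j$-th sphere, and $S'\to Y_{\geq j+1}$ is a map from a finite wedge of spheres of dimensions $s(n-1)+1$ with $s<r$. By Hilton's theorem, $\alpha_j$ is a finite sum of compositions $w\circ\theta$. Each $w$ is an iterated Whitehead product of $\iota_j$ (at least once) and classes from $S'$, and each $\theta$ lies in a homotopy group of a sphere. By Serre's theorem, some non-zero multiple of $\theta$ is zero, a multiple of the identity, or a multiple of the Whitehead square of the identity. The induction hypothesis now shows that $h(\alpha)\in\Lambda_r$.

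Conversely, let $y\in\Lambda_r$ and fix $j$. By induction, taking Whitehead products gives $\beta\in\pi_m(Y)$ with $h(\beta)=Ny_{(j)}$ for some $N\neq0$. Also $y_{(j)}=h(z)$ for some $z\in\check\pi_m(Y)$, since the retractions $r_j$ act on the \v{C}ech group. Then $\beta-Nz$ is torsion. Taking $k$ and $\sigma$ from $(\ast)$, we see that $\beta-N\sigma(z_k)$ is torsion, where $z_k$ is the $k$-th coordinate of $z$. Hence $h(\sigma(z_k))=y_{(j)}$. The $j$-th component $\alpha_j\in\mck_j$ of $\sigma(z_k)$ has the same image. By Proposition \ref{productprop}, there is $\alpha\in\pi_m(Y)$ with these components for all $j$, and $h(\alpha)=y$.
\end{proof}

\begin{example}
Corollary \ref{conjcor} and Theorem \ref{earringthm} give
\begin{gather*}
\pi_3(\bbh_2)\cong\bbz^{\bbn},\qquad \pi_4(\bbh_2)\cong\Lambda_3\oplus(\bbz/2)^{\bbn},\\
\pi_6(\bbh_3)\cong(\bbz/12)^{\bbn}\oplus(\bbz/2)^{\bbn}.
\end{gather*}
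\end{example}

\begin{example}\label{notonto}
The map $\pi_m(\bbh_n)\to\check\pi_m(\bbh_n)$ is onto for $m\leq2n-1$ \cite{B4}, and is therefore an isomorphism in that range. It is not onto for $m=3n-2$.

For $y\in\wh\Lambda_3$, let $a(y)$ be the matrix of coefficients of the words $t_1t_it_l$ with $i,l\geq2$. Put $a'(y)=a(y)+(-1)^{n-1}a(y)^T$. If $\lambda\in\Lambda_2$ does not involve $t_1$, then $a'([t_1,\lambda])=0$ by graded antisymmetry. If $u,v\in\Lambda_1$ do not involve $t_1$, then $a([[t_1,u],v])$ has rank at most one. So $a'(y)$ has finite rank for every $y\in\Lambda_3$. It has infinite rank for
\[y=\sum_{i\geq1}[[t_1,t_{2i}],t_{2i+1}]\in\wh\Lambda_3.\]
\end{example}

\end{document}
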